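\documentclass[12pt]{amsart}
\usepackage[margin=.85in]{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\def\RR{\mathbb R}
\def\E{\mathbb E}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Turning L\'evy bridges into Stein estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in a natural exponential family generated by an infinitely divisible law on $\RR^d$, the sample mean is admissible under quadratic loss if and only if $d\le2$ and the natural parameter ranges over the whole space. Thus Stein's paradox holds in every such family, and the sufficient condition of Brown and Hwang is necessary. The improved estimators are averages over L\'evy bridges.

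The same criterion holds for independent coordinates with unimodal densities, and for combinations of the two types. Smoothness cannot replace unimodality: a positive analytic density may show no Stein effect in any dimension.
\end{abstract}

\maketitle

\section{Introduction}
Estimators that beat the sample mean were found for normal vectors by Stein \cite{Stein}, for independent Poisson variables by Peng \cite{Peng}, and for independent gamma variables by Berger \cite{Berger}, each time from an identity special to the family. These examples left open which exponential families exhibit Stein's paradox, and from which dimension on. Here the question is answered for all infinitely divisible families, with no assumption on the form of the law or on the dependence between the coordinates. The tool comes from the work of Bryc and Weso{\l}owski \cite{BW} on harnesses: in an exponential family of L\'evy processes the bridges do not depend on the parameter. They use this to randomize the parameter. We use it to randomize the observation.

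\subsection{Admissibility in exponential families}
Let $\mu$ be a probability measure on $\RR^d$ which is not concentrated on an affine hyperplane. Put $\kappa(\theta)=\log\int e^{\<\theta,x\>}\mu(dx)$, let $\Theta$ be the interior of $\{\kappa<\infty\}$, and assume $0\in\Theta$. We observe a vector $X$ with law
\begin{equation}\label{NEF}
e^{\<\theta,x\>-\kappa(\theta)}\mu(dx),\qquad \theta\in\Theta,
\end{equation}
and estimate its mean $\kappa'(\theta)$. The risk of an estimator $\delta$ is $R(\theta,\delta)=\E_\theta|\delta-\kappa'(\theta)|^2$. An estimator is admissible if no other estimator has risk at most as large for all $\theta\in\Theta$ and smaller for some $\theta$.

Brown and Hwang \cite{BH} proved that $X$ is admissible when
\begin{equation}\label{BH}
d\le 2\quad\text{and}\quad \Theta=\RR^d.
\end{equation}
For $d=1$ this is contained in a theorem of Karlin \cite{Karlin}, who conjectured a converse; partial converses on the line are in \cite{MR,Joshi}. For $d>1$, the identities of Hudson \cite{Hudson} and their extensions \cite{Hwang,GHT,Chou88,Chou91} give improved estimators in broad classes of exponential families. The target there is usually $\theta$ or its coordinatewise exponential, and the mean is reached only in special families. The obstacle is that the risk of $X-\varphi(X)$ contains the term $\<\kappa'(\theta),\E_\theta\varphi\>$, for which no tractable unbiased estimate is available in general. For location parameters the paradox is known to be a general phenomenon \cite{Brown66}. We know of no earlier counterpart of this for the mean of an exponential family.

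\subsection{Splitting construction}\label{Sect:Split}
We treat a class of laws that is larger than the infinitely divisible one. A function is called unimodal if, for some $a\in\RR$, it is nondecreasing on $(-\infty,a)$ and nonincreasing on $(a,\infty)$.

\begin{definition}
The measure $\mu$ is in class $\calL$ if it is the law of a sum of independent terms
\begin{equation}\label{split}
X=\xi_1+Z_1u_1+\dots+Z_Lu_L,\qquad L\ge0,
\end{equation}
where $(\xi_t)$ is a L\'evy process in $\RR^d$, possibly degenerate, the $u_l$ are nonzero vectors, and each $Z_l$ has a density $g_l$ on $\RR$ such that $e^{c_lz}g_l(z)$ is unimodal for some $c_l\in\RR$.
\end{definition}

The class does not depend on which member of \eqref{NEF} is taken as the generator, and it is closed under convolutions, products and invertible linear maps. The Gaussian part of $\xi_1$ is a sum of terms $Zu$ with normal $Z$, so we assume that $(\xi_t)$ has no Gaussian part. Let $\nu$ be its L\'evy measure. The vectors $u_l$ and $\supp\nu$ together span $\RR^d$, since otherwise $\mu$ would be concentrated on an affine hyperplane.

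Let $P$ be the joint law of the path $(\xi_t)_{t\le1}$ and of $Z_1,\dots,Z_L$. A measurable function of these objects, not involving $\theta$, will be called a \emph{functional}. Put
\begin{equation}\label{Ptheta}
dP_\theta=e^{\<\theta,X\>-\kappa(\theta)}\,dP .
\end{equation}
Then $X$ has law \eqref{NEF} under $P_\theta$, and the path and the variables $Z_l$ remain independent. We use two standard facts. Under $P_\theta$, the process $(\xi_t)_{t\le1}$ is a L\'evy process with L\'evy measure $e^{\<\theta,y\>}\nu(dy)$, see \cite[Chapter 2]{KS}. Also, by \cite[Theorem 25.17]{Sato},
\begin{equation}\label{Sato}
\E e^{\<\theta,\xi_1\>}<\infty\iff\int_{|y|>1}e^{\<\theta,y\>}\nu(dy)<\infty .
\end{equation}

Our estimators have the form
\begin{equation}\label{delta}
\delta(X)=X-c\,\E(\Phi|X),
\end{equation}
where $\Phi$ is a bounded functional with values in $\RR^d$ and $c>0$. For $L=0$ the conditional expectation is an average over the bridge from $0$ to $X$. The gain is that $\Phi$ may use the individual jumps, whose law is explicit even when $\mu$ is not. Splitting an infinitely divisible observation by auxiliary randomization is also the basis of data thinning \cite{NDGW}.

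Section \ref{Sect:Cond} reduces the problem to a differential inequality, and Section \ref{Sect:Func} introduces the functionals from which its solutions are built. Examples, including one outside $\calL$, are in Section \ref{Sect:Ex}. The main theorem is stated in Section \ref{Sect:Main} and proved in Section \ref{Sect:Proofs}.

\section{Conditioning on the observation}\label{Sect:Cond}
The first part of the next result is the form in which we use \cite[Proposition 2.1 and Lemma 2.2]{BW}.

\begin{proposition}\label{P-risk}
Let $\Phi$ be an $\RR^d$-valued functional which is square integrable under each $P_\theta$, and let $b(\theta)=\E_\theta\Phi$. Then $\E_\theta(\Phi|X)=\E(\Phi|X)$ for all $\theta\in\Theta$. Moreover, $b$ is smooth, and
\begin{equation}\label{risk}
R(\theta,X-\Phi)-R(\theta,X)=\E_\theta|\Phi|^2-2\dv b(\theta).
\end{equation}
\end{proposition}
\begin{proof}
The density in \eqref{Ptheta} is a positive function of $X$, so it cancels on conditioning. Laplace transforms may be differentiated under the integral in the interior of their domain, so
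\begin{equation}\label{cov}
\partial_ib_i(\theta)=\E_\theta\big(\Phi_i\,(X_i-\partial_i\kappa(\theta))\big).
\end{equation}
Expanding $|X-\kappa'(\theta)-\Phi|^2$ now gives \eqref{risk}.
\end{proof}

\begin{lemma}\label{L-improve}
Suppose that a bounded functional $\Phi$ and a constant $c>0$ satisfy
\begin{equation}\label{key}
\dv b(\theta)\ge c\,\E_\theta|\Phi|^2>0\quad\text{for all }\theta\in\Theta .
\end{equation}
Then the estimator \eqref{delta} has smaller risk than $X$ at every $\theta\in\Theta$.
\end{lemma}
\begin{proof}
By Jensen's inequality and Proposition \ref{P-risk},
\[
R(\theta,\delta)\le R(\theta,X-c\Phi)\le R(\theta,X)-c^2\,\E_\theta|\Phi|^2.\qedhere
\]
\end{proof}

In \cite[Proposition 2.4]{BW}, the parameter is randomized by the conjugate law $Ce^{p\theta-r\kappa(\theta)}d\theta$ of \cite{DY}, and the conditional mean of $\kappa'(\theta)$ is linear because the boundary terms of an integration by parts vanish. The estimator $X$ corresponds to the improper case $p=r=0$. It is admissible if the boundary terms can still be removed. We include the short proof of this known result.

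\begin{proposition}[\cite{BH}]\label{P-BH}
If \eqref{BH} holds, then $X$ is admissible.
\end{proposition}
\begin{proof}
Suppose that $X-\varphi(X)$ is at least as good as $X$. Then $w(\theta)=\E_\theta|\varphi|^2$ is finite, and with $b=\E_\theta\varphi$ formula \eqref{risk} gives
\begin{equation}\label{dominate}
|b|^2\le w\le 2\dv b .
\end{equation}
For a Lipschitz function $\zeta$ with compact support,
\[
\int\zeta^2w\,d\theta\le-4\int\zeta\<\nabla\zeta,b\>\,d\theta\le4\Big(\int|\nabla\zeta|^2d\theta\Big)^{1/2}\Big(\int\zeta^2w\,d\theta\Big)^{1/2}.
\]
Take $\zeta=1$ for $|\theta|\le1$ and $\zeta=0$ for $|\theta|\ge n$, interpolating linearly in $|\theta|$ if $d=1$ and in $\log|\theta|$ if $d=2$. Then $\int|\nabla\zeta|^2\to0$ as $n\to\infty$. So $w=0$ almost everywhere on the unit ball, and $\varphi=0$ almost surely.
\end{proof}

\section{Functionals that track the parameter}\label{Sect:Func}
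Each of the two kinds of terms in \eqref{split} supplies functionals whose expectations depend on $\theta$, exactly or approximately, through one linear form.

\begin{lemma}\label{L-jump}
Let $J$ be a closed ball centered at a point of $\supp\nu$, with $0\notin J$, and let $0<t\le1$. Let $N$ be the number of jumps of $\xi$ up to time $t$ that lie in $J$. Under $P_\theta$, the variable $N$ is Poisson with mean
\[
\la(\theta)=t\int_Je^{\<\theta,y\>}\nu(dy).
\]
This function is smooth and positive on all of $\RR^d$, and $\nabla\log\la(\theta)\in J$. Counts for disjoint balls are independent. For bounded $f$,
\begin{equation}\label{Poisson}
\frac{d\,\E f(N)}{d\log\la}=\E\big((N-\la)f(N)\big)=\E\big(N(f(N)-f(N-1))\big).
\end{equation}
\end{lemma}
\begin{proof}
The jumps form a Poisson point process with intensity $dt\,e^{\<\theta,y\>}\nu(dy)$, and $0<\nu(J)<\infty$. The gradient of $\log\la$ is the barycenter of a probability measure on $J$. Formula \eqref{Poisson} follows by differentiating the Poisson weights and using $\la\E f(N)=\E(Nf(N-1))$.
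\end{proof}

The second construction is an integrated form of Hudson's identity \cite{Hudson}, with a cutoff.

\begin{lemma}\label{L-shift}
Let $Zu$ be a term in \eqref{split}, with density $g$. Suppose that $e^{cz}g(z)$ is nonincreasing on $(a,\infty)$ and $P(Z>a)>0$. Fix $M>0$. After replacing $(Z,u)$ by $(Z/\alpha,\alpha u)$ with a suitable $\alpha>0$, there are a constant $\beta$ and jointly measurable functions $S(\eps)=S(\eps,Z)\in[0,1]$, $0\le\eps\le M$, such that for $\theta\in\Theta$,
\begin{equation}\label{shift}
\E_\theta S(\eps)=e^{-\eps\tau}\chi(\tau),\qquad \tau=\<\theta,u\>+\beta .
\end{equation}
Here $\chi$ is smooth and positive, and $\gamma=\chi'/\chi$ satisfies
\begin{equation}\label{gamma}
\gamma(\tau)\ge0\ \text{ always},\qquad \gamma(\tau)\ge M\ \text{ if }\tau\le M .
\end{equation}
\end{lemma}
\begin{proof}
Under $P_\theta$ the density of $Z$ is proportional to $e^{sz}g(z)$, where $s=\<\theta,u\>$ lies in the interior $I$ of the domain of the Laplace transform of $Z$. We index this law by $s$. Choose $\ell>a$ with $0<P(Z>\ell)<1$. Then
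\[
\frac{d}{ds}\log P_s(Z>\ell)=\E_s(Z|Z>\ell)-\E_sZ\ge\max\{0,\ell-\E_sZ\}.
\]
There are $s_0\in\RR$ and $\gamma_0>0$ such that $\ell-\E_sZ\ge\gamma_0$ for all $s\in I$ with $s\le s_0$. Indeed, this is vacuous for small $s_0$ if $I$ is bounded below. Otherwise, as $s\to-\infty$, the mean $\E_sZ$ decreases to the essential infimum of $Z$, which is less than $\ell$.

Rescaling divides $\ell-a$ and $\gamma_0$ by $\alpha$, so we may assume that both are at least $M$. Take $\beta\ge\max\{-c,M-s_0\}$. Then $g_1(z)=e^{-\beta z}g(z)$ is nonincreasing on $(a,\infty)$, so with $0/0=0$,
\[
S(\eps)=\1_{\{Z>\ell-\eps\}}\,\frac{g_1(Z+\eps)}{g_1(Z)}
\]
lies in $[0,1]$. Since
\[
\int_{\ell-\eps}^\infty e^{\tau z}g_1(z+\eps)\,dz=e^{-\eps\tau}\int_\ell^\infty e^{sz}g(z)\,dz,
\]
we get \eqref{shift} with $\chi(\tau)=P_s(Z>\ell)$. Finally, $\tau\le M$ implies $s\le s_0$, which gives \eqref{gamma}.
\end{proof}

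\begin{remark}\label{R-sign}
For every term $Zu$ in \eqref{split}, Lemma \ref{L-shift} applies to $(Z,u)$ or to $(-Z,-u)$, as $Z$ has mass on at least one side of the mode. It applies to $(Z,u)$ whenever $Z$ is unbounded above.
\end{remark}

\section{Families inside and outside class $\calL$}\label{Sect:Ex}

\begin{example}\label{E-Meixner}
The five L\'evy--Meixner processes considered in \cite{BW} generate families in $\calL$, and so do their products in any combination. The parameter set is $\RR$ for the Wiener and Poisson processes. It is a proper subinterval for the gamma, negative binomial and hyperbolic secant processes.
\end{example}

\begin{example}\label{E-PPP}
Consider a Poisson point process with log-linear intensity $e^{\<\theta,F(s)\>}\rho(ds)$, where $\rho$ is a finite measure and $F$ is bounded, with coordinates linearly independent in $L^2(\rho)$. The sufficient statistic $X$ is the sum of $F$ over the points. It is compound Poisson, and $\Theta=\RR^d$. This covers Poisson regression and Poisson vectors with common shocks.
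\end{example}

\begin{example}\label{E-GLM}
In a generalized linear model with canonical link, design vectors $u_l$ and independent responses $Z_l$, the sufficient statistic is $\sum Z_lu_l$. Its family is in $\calL$ if each response is either infinitely divisible or has a unimodal density. With $u_l$ the coordinate vectors, we get products of families generated by the uniform law, by $Ce^{-z^4}dz$, or by any log-concave density.
\end{example}

Some restriction on $\mu$ is needed for a Stein effect, because there is none for independent binomial variables \cite{Johnson} or, more generally, for finite sample spaces \cite{Gutmann}. The next result shows that a smooth positive density is not enough either. Its proof climbs through the faces of a cube, much as the argument of \cite{Johnson} does.

\begin{proposition}\label{P-none}
Let $\mu$ be the $d$-fold product of the law with density
\begin{equation}\label{wiggle}
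C\exp\big(-z^4-\cosh(z)\sin^2(\pi z)\big).
\end{equation}
Then $X$ is admissible for every $d$.
\end{proposition}
\begin{proof}
Here $\Theta=\RR^d$. Let $V(s)=V(-s)$ be the variance of one coordinate $Z$ when its parameter is $s$. For $s=4n^3$ with integer $n\ge1$, the density of $Z-n$ is proportional to
\[
\exp\Big(-z^2\big((z+2n)^2+2n^2\big)-\cosh(n+z)\sin^2(\pi z)\Big).
\]
This function is bounded below by a positive constant for $|z|\le e^{-n/2}$. It is at most $\exp(-e^nz^2)$ for $|z|\le1/2$, and at most $\exp(-2n^2z^2)$ everywhere. Hence
\begin{equation}\label{Vsmall}
V(4n^3)\le \E_s(Z-n)^2\le C'e^{n/2}\big(e^{-3n/2}+e^{-n^2/4}\big)=O(e^{-n}).
\end{equation}

Suppose that $X-\varphi(X)$ is at least as good as $X$, so that \eqref{dominate} holds. Fix $s=4n^3$ and a face of the cube $[-s,s]^d$. If the coordinate $\theta_i$ is frozen at $\pm s$ on this face, then \eqref{cov} gives $2\partial_ib_i\le\frac12\E_\theta\varphi_i^2+2V(s)$. So on the face,
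\[
w\le 4dV(s)+4\sum_{i\text{ free}}\partial_ib_i .
\]
Let $w_k$ be the largest integral of $w$ over a $k$-dimensional face. Then $w_0\le4dV(s)$. Integrating the last inequality, and using $|b|^2\le w$ and the Cauchy--Schwarz inequality on the $2k$ boundary faces, we get
\[
w_k\le4d(2s)^kV(s)+8k(2s)^{(k-1)/2}\sqrt{w_{k-1}},\qquad 1\le k\le d .
\]
By \eqref{Vsmall} and induction on $k$, each $w_k$ tends to zero exponentially fast in $n$. The case $k=d$ gives $\int_{\RR^d}w=0$, so $\varphi=0$ almost surely.
\end{proof}

\section{Admissibility of the sample mean}\label{Sect:Main}
Within class $\calL$, the sufficient condition of Proposition \ref{P-BH} is also necessary.

\begin{theorem}\label{T-main}
Let $\mu$ be infinitely divisible or, more generally, in class $\calL$. Assume that $\mu$ is not concentrated on an affine hyperplane of $\RR^d$ and that $0\in\Theta$. Then $X$ is an admissible estimator of $\kappa'(\theta)$ if and only if $d\le2$ and $\Theta=\RR^d$.

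In all other cases there is a bounded function $\varphi$ such that $X-\varphi(X)$ has strictly smaller risk than $X$ at every $\theta\in\Theta$.
\end{theorem}

Some special cases are listed in Table \ref{Table}.

\begin{table}[hbt]
\begin{tabular}{|l|c|c|}
\hline
family & $\Theta=\RR^d$ & $X$ is inadmissible\\ \hline
normal or Poisson coordinates (Example \ref{E-Meixner}) & yes & for $d\ge3$\\
products with another Meixner factor (Example \ref{E-Meixner}) & no & for $d\ge1$\\
log-linear Poisson processes (Example \ref{E-PPP}) & yes & for $d\ge3$\\
unimodal coordinates, light tails (Example \ref{E-GLM}) & yes & for $d\ge3$\\
unimodal coordinates, an exponential tail (Example \ref{E-GLM}) & no & for $d\ge1$\\ \hline
products of \eqref{wiggle} (Proposition \ref{P-none}) & yes & never\\ \hline
\end{tabular}
\medskip
\caption{Dimensions in which the sample mean can be improved.}\label{Table}
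\end{table}

\begin{remark}
The sum of $n$ independent observations is sufficient, and its family is generated by $\mu^{*n}\in\calL$, with the same $\Theta$. So the criterion holds for the sample mean at every sample size, and likewise for $\xi_t/t$ at every $t>0$. By a linear change of variables it holds for every positive definite quadratic loss.
\end{remark}

\begin{remark}
We do not claim that the improved estimators are admissible, or that the improvement is large. We also give no criterion for arbitrary $\mu$. In particular, general log-concave laws with dependent coordinates are not covered.
\end{remark}

\section{Proofs}\label{Sect:Proofs}
\subsection{Vector field lemma}
On the positive octant of $\RR^3$, the field $x/(x_1+x_2+x_3)^2$ has divergence $(x_1+x_2+x_3)^{-2}$, which is comparable to its squared length. It plays the role of the radial field in \cite{Stein}. We need a substitute that is built from exponentials, so that \eqref{shift} applies, and that has positive components on all of $\RR^3$. Let
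\begin{equation}\label{h}
h(s)=\sum_{k=1}^3c_ke^{-a_ks}=10.1-10e^{-s/10}+10^{-4}e^{-100s}.
\end{equation}
For $x\in\RR^3$ write $\sigma=x_1+x_2+x_3$ and $\underline x=\min_jx_j$, and define
\begin{equation}\label{v}
v_j(x)=\int_0^1e^{-\eps\sigma}h(\eps x_j)\,d\eps,\qquad
G_k(x)=\int_0^1\eps^ke^{-\eps\sigma}\big(1+e^{-100\eps\underline x}\big)\,d\eps .
\end{equation}

\begin{lemma}\label{L-field}
There is an absolute constant $C$ such that:
\begin{enumerate}
\item[(i)] $0<v_j\le CG_0$, $|\partial_iv_j|\le CG_1$ and $|\partial_i^2v_j|\le CG_2$ on $\RR^3$;
\item[(ii)] $v_j\ge G_0/C$ if $x_j=\underline x$, and also if $\underline x\ge0$;
\item[(iii)] if $\underline x\ge1$, then $G_k\le2\,k!\,\sigma^{-k-1}$ and $\sum_j\partial_jv_j\ge0.44\,\sigma^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $h$ is positive for $s\ge-0.09$, because $10e^{0.009}<10.1$. For $s\le-0.09$ we have $h'(s)=e^{-s/10}-0.01e^{-100s}<0$, so $h$ is positive there too. From its behavior at $\pm\infty$ we conclude that $h(s)$ lies between two positive multiples of $1+e^{-100s}$. Also $|h'|+|h''|\le C(1+e^{-100s})$. This gives (i) and (ii).

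For $s\ge0$ we have $h'(s)\ge0.99-s/10$ and $h(s)\le s+0.11$, so $h'(s)-h(s)\ge0.88-1.1s$. If $\underline x\ge1$, then
\[
\sum_j\partial_jv_j=\int_0^1\eps e^{-\eps\sigma}\sum_j(h'-h)(\eps x_j)\,d\eps
\ge\sigma^{-2}\int_0^\sigma se^{-s}(2.64-1.1s)\,ds .
\]
The last integrand is negative for $s>\sigma\ge3$, and its integral over $(0,\infty)$ is $2.64-2.2=0.44$. The bound on $G_k$ is immediate.
\end{proof}

\subsection{Proof of Theorem \ref{T-main}}
We solve \eqref{key} in three situations, one in each Claim. The harmonic sums in the first are the device that Peng \cite{Peng} and Hudson \cite{Hudson} used for independent Poisson variables.

\begin{claim}\label{C-three}
If $d\ge3$, then \eqref{key} has a bounded solution.
\end{claim}
\begin{proof}
Throughout, $C$ denotes absolute constants. We fix two more absolute constants, a large $M\ge101$ and a small $\eta\in(0,1)$, as required at the end of the proof.

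\emph{Construction.} Choose linearly independent $y_1,y_2,y_3$, each of which is either one of the vectors $u_l$ or a point of $\supp\nu$. Call $i$ a \emph{density index} or a \emph{jump index} accordingly.

For each density index apply Remark \ref{R-sign} and Lemma \ref{L-shift}. This replaces $y_i$ by a nonzero multiple and gives $S_i(\eps)$, $\tau_i$, $\chi_i$ and $\gamma_i$. Put $T_i=\tau_i(\theta)$, which is not random.

Next choose vectors $y_j^*$ with $\<y_i,y_j^*\>=\delta_{ij}$. For the jump indices choose disjoint closed balls $J_i\not\ni0$, centered at $y_i$, such that
\begin{equation}\label{balls}
|\<y,y_j^*\>-\delta_{ij}|\le\eta\quad\text{for all }y\in J_i\text{ and all }j.
\end{equation}
Let $N_i$ and $\la_i$ be as in Lemma \ref{L-jump} with $t=1$, and put
\[
\tau_i=\log\la_i(\theta),\qquad T_i=M+\sum_{n=1}^{N_i}\frac1n,\qquad S_i(\eps)=e^{-\eps T_i}\1_{\{N_i\ge1\}}.
\]
With $a_k,c_k$ from \eqref{h}, define the bounded functional
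\begin{equation}\label{Phi}
\Phi=\sum_{j=1}^3f_jy_j^*,\qquad f_j=\int_0^1\sum_{k=1}^3c_k\,S_j\big((1+a_k)\eps\big)\prod_{i\ne j}S_i(\eps)\,d\eps .
\end{equation}
Let $\chi$ be the product of $\chi_i(\tau_i)$ over the density indices, and let $O$ be the event that $N_i\ge1$ for all jump indices. The three families $S_i$ are independent under $P_\theta$. Conditioning on the counts and using \eqref{shift}, we get
\begin{equation}\label{Ef}
\E_\theta f_j=\chi\,\E_\theta\big(\1_Ov_j(T)\big),\qquad T=(T_1,T_2,T_3).
\end{equation}

\emph{Second moment.} Let $W_j(\eps)$ be the integrand in \eqref{Phi} with $|c_k|$ in place of $c_k$. Then $0\le W_j\le21$, so
\[
f_j^2\le2\iint_{0<\eps'<\eps<1}W_j(\eps')W_j(\eps)\,d\eps'd\eps\le42\int_0^1\eps W_j(\eps)\,d\eps .
\]
We take expectations as in \eqref{Ef} and use $e^{-a_ks}\le1+e^{-100s}$. With a constant $K$ that depends only on the vectors $y_j^*$, this gives
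\begin{equation}\label{second}
\E_\theta|\Phi|^2\le K\chi\,\E_\theta\big(\1_OG_1(T)\big).
\end{equation}

\emph{Divergence.} The right side of \eqref{Ef} depends on $\theta$ only through $\tau_1,\tau_2,\tau_3$. Therefore
\begin{equation}\label{chain}
\dv b=\sum_{i,j}A_{ij}\frac{\partial\,\E_\theta f_j}{\partial\tau_i},\qquad A_{ij}=\<\nabla\tau_i(\theta),y_j^*\>.
\end{equation}
For a density index $i$ we have $A_{ij}=\delta_{ij}$. For a jump index, $|A_{ij}-\delta_{ij}|\le\eta$ by Lemma \ref{L-jump} and \eqref{balls}.

Fix $\theta$ and put $\tilde v_i=\sum_jA_{ij}v_j$. Let $e_i$ be the coordinate vectors of $\RR^3$. Lowering $N_i$ by one changes $T$ to $T-e_i/N_i$, and it takes us out of $O$ exactly when $N_i=1$. So \eqref{Poisson} and the mean value theorem give
\begin{equation}\label{div}
\dv b=\chi\,\E_\theta\big(\1_O(D_1+D_2+D_3)\big),
\end{equation}
where, for some $s_i\in[0,1]$ depending on the counts,
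\[
D_i=\begin{cases}
\partial_iv_i(T)+\gamma_iv_i(T)&\text{for a density index},\\
\partial_i\tilde v_i(T-s_ie_i)+\1_{\{N_i=1\}}\tilde v_i(T-e_i)&\text{for a jump index}.
\end{cases}
\]
We show that on $O$,
\begin{equation}\label{pointwise}
D_1+D_2+D_3\ge G_1(T)/10 .
\end{equation}
Note that on $O$ we have $T_i\ge M+1$ for each jump index.

Suppose first that $T_i>M$ for all density indices, and let $\sigma=T_1+T_2+T_3\ge3M$. For a jump index $i$, the points of the segment from $T$ to $T-e_i$ have all coordinates at least $M$ and coordinate sum at least $\sigma/2$. By Lemma \ref{L-field}(i) and (ii), $\tilde v_i(T-e_i)\ge0$ if $\eta$ is small. By (i) and (iii),
\[
\partial_i\tilde v_i(T-s_ie_i)\ge\partial_iv_i(T)-C\eta\sigma^{-2}-C\sigma^{-3}.
\]
The terms $\gamma_iv_i$ are nonnegative. Hence, by (iii),
\[
D_1+D_2+D_3\ge(0.44-C\eta-C/M)\,\sigma^{-2}\ge0.2\,\sigma^{-2}\ge G_1(T)/10
\]
for small $\eta$ and large $M$.

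Suppose next that $T_i\le M$ for some density index. Then the smallest coordinate of $T$ belongs to a density index $i_0$. By \eqref{gamma} and Lemma \ref{L-field}(ii), $\gamma_{i_0}v_{i_0}(T)\ge MG_0(T)/C$. Along the segments considered above, the smallest coordinate does not change and the coordinate sum drops by at most one, so $G_1\le G_0\le e\,G_0(T)$ there. By (i), each of the remaining terms is either nonnegative or at most $CG_0(T)$ in absolute value. Hence
\[
D_1+D_2+D_3\ge(M/C-C)\,G_0(T)\ge G_1(T)
\]
for large $M$. This proves \eqref{pointwise}.

By \eqref{div} and \eqref{pointwise} we have $\dv b>0$, so $\Phi$ is not almost surely zero. Together with \eqref{second}, this gives \eqref{key} with $c=1/(10K)$.
\end{proof}

\begin{claim}\label{C-jump}
If $\E e^{\<\theta^*,\xi_1\>}=\infty$ for some $\theta^*\in\RR^d$, then \eqref{key} has a bounded solution.
\end{claim}
\begin{proof}
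We first find counts whose vector of means stays far from a fixed lattice point as $\theta$ ranges over $\Theta$. The functional will be supported next to that point.

Let $H=\{y:\<\theta^*,y\>>0\}$, let $E$ be the span of $H\cap\supp\nu$, and let $\Pi$ be the orthogonal projection onto $E$. The set
\[
\Big\{\theta\in E:\int_{H\cap\{|y|>1\}}e^{\<\theta,y\>}\nu(dy)<\infty\Big\}
\]
is convex. By \eqref{Sato} it contains $\Pi\Theta$, which is a neighborhood of $0$ in $E$. It does not contain $\Pi\theta^*$, because the part of the divergent integral in \eqref{Sato} that lies outside $H$ is finite. By separation, there is $a\in E$ with $\<a,\theta^*\>=1$ and $\<a,\theta\>\le1$ on $\Theta$. Consequently, for $r>1$,
\begin{equation}\label{far}
|\Pi(\theta-r\theta^*)|\ge(r-1)/|a|\quad\text{for all }\theta\in\Theta .
\end{equation}

Choose a basis $y_1,\dots,y_k$ of $E$ from $H\cap\supp\nu$, with dual basis $y_j^*\in E$. Choose disjoint closed balls $J_i\subset H$, centered at $y_i$, which satisfy \eqref{balls} with $\eta=1/(12d^2)$. The functions $\ell_i(\theta)=\int_{J_i}e^{\<\theta,y\>}\nu(dy)$ depend only on $\Pi\theta$. Write $\Pi(\theta-r\theta^*)=\sum_js_jy_j^*$. By Lemma \ref{L-jump} and the mean value theorem, if $|s_i|$ is the largest of the $|s_j|$, then
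\[
|\log\ell_i(\theta)-\log\ell_i(r\theta^*)|\ge(1-k\eta)|s_i|\ge|s_i|/2 .
\]
By \eqref{far}, this exceeds $\log2$ for all $\theta\in\Theta$ once $r$ is large. Also $\ell_i(r\theta^*)\to\infty$ as $r\to\infty$, since $J_i\subset H$.

Put $n=20(d+2)$, and fix $r$ so large that in addition $t_i=n/\ell_i(r\theta^*)\le1$ for all $i$. Let $N_i$ count the jumps in $J_i$ up to time $t_i$, so that its mean is $\la_i=t_i\ell_i(\theta)$. For each $\theta\in\Theta$, some $\la_i$ lies outside $[n/2,2n]$. Thus
\begin{equation}\label{Lambda}
\Lambda=\max_i|n-\la_i|\ge n/2 .
\end{equation}

Let $B$ be the event that $N_i\in\{n-1,n\}$ for all $i$. On $B$, let $f_j=1$ if $N_j=n-1$ and $f_j=-1$ if $N_j=n$. Off $B$, let $f_j=0$. Put $\Phi=\sum_jf_jy_j^*$. Then $0<\E_\theta|\Phi|^2\le KP_\theta(B)$ for a constant $K$, and
\[
\E_\theta(f_j|B)=\frac{n-\la_j}{n+\la_j}.
\]
As in \eqref{chain}, formula \eqref{Poisson} gives $\dv b=\sum_{i,j}A_{ij}\E_\theta((N_i-\la_i)f_j)$, with $|A_{ij}-\delta_{ij}|\le\eta$. Since $|N_i-n|\le1$ on $B$,
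\[
\frac{\dv b}{P_\theta(B)}\ge\sum_{i=1}^k\Big(\frac{(n-\la_i)^2}{n+\la_i}-1\Big)-k^2\eta(\Lambda+1)
\ge\frac{\Lambda^2}{2n+\Lambda}-d-\frac{\Lambda+1}{12}.
\]
By \eqref{Lambda}, the right side is at least $\Lambda/5-\Lambda/12-d-1\ge7n/120-d-1\ge1$. So \eqref{key} holds with $c=1/K$.
\end{proof}

\begin{claim}\label{C-density}
If the Laplace transform of one of the variables $Z_l$ is not finite on all of $\RR$, then \eqref{key} has a bounded solution.
\end{claim}
\begin{proof}
Call this term $Zu$. Changing both signs if necessary, we may assume that the domain of the Laplace transform of $Z$ is bounded above. Then $Z$ is unbounded above, so by Remark \ref{R-sign} we can apply Lemma \ref{L-shift} with $M=9$. Moreover, $\tau\le\tau^*$ on $\Theta$ for some finite $\tau^*$. Put
\[
f=2S(0)-2S(1)+S(2),\qquad \Phi=fu/|u|^2,\qquad q=e^{-\tau}.
\]
By \eqref{shift}, $\E_\theta f=\chi\,(2-2q+q^2)\ge\chi\,(1+q^2)/3>0$. As $|f|\le3$, we have
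\[
0<\E_\theta f^2\le3\chi\,(2+2q+q^2)\le9\chi\,(1+q^2).
\]
Differentiating $\E_\theta f$ with respect to $\tau$ gives
\[
\dv b=\chi\,\big(\gamma\,(2-2q+q^2)+2q(1-q)\big).
\]
If $\tau\le9$, then $\gamma\ge9$, and $\dv b\ge\chi\,(3(1+q^2)-2q^2)\ge\chi\,(1+q^2)$. If $\tau>9$, then $\gamma\ge0$ and $q<1/2$, so $\dv b\ge\chi q\ge\frac12e^{-\tau^*}\chi\,(1+q^2)$. This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
If $d\le2$ and $\Theta=\RR^d$, then $X$ is admissible by Proposition \ref{P-BH}. If $d\ge3$, then Claim \ref{C-three} applies. If $\Theta\ne\RR^d$, then the Laplace transform of at least one term in \eqref{split} is infinite somewhere, so Claim \ref{C-jump} or Claim \ref{C-density} applies. Whichever Claim is used, Lemma \ref{L-improve} shows that the bounded function $\varphi(X)=c\,\E(\Phi|X)$ lowers the risk at every $\theta\in\Theta$.
\end{proof}

\end{document}
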